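\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{otherl}[otherth]{Lemma}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Volterra type operators]
{A short proof of the boundedness criterion for\\
Volterra type operators from Bergman spaces\\ to Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miihkinen, Pau, Per\"al\"a and Wang determined, for all $0<p,q<\infty$, when
the Volterra type operator $J_b$ is bounded from the Bergman space $A^p_\alpha$
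to the Hardy space $H^q$ of the unit ball of $\Cn$. We give a short proof of
their theorem, norm estimates included. All four necessary conditions come from
one testing inequality, which holds because the Berezin transform of a positive
measure is a sum of squared moduli of holomorphic functions. The proof uses no
lattices, no atomic decomposition, and no duality or factorization theorem for
tent spaces.
\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the space of holomorphic functions on the unit ball
$\Bn\subset\Cn$, and $R=\sum_k z_k\,\partial/\partial z_k$ for the radial
derivative. The Volterra type operator with symbol $b\in H$ is
\[
J_bf(z)=\int_0^1 f(tz)Rb(tz)\,\frac{dt}{t},\qquad f\in H.
\]
It satisfies $J_bf(0)=0$ and $R(J_bf)=fRb$. On the disk, its theory goes back
to Pommerenke \cite{Pom} and to Aleman, Cima and Siskakis \cite{AC,AS1,AS2}.
Hu \cite{Hu} defined it on the ball, and Pau \cite{Pau} settled its boundedness
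between the Hardy spaces of the ball.

Let $V$ and $\sigma$ be the normalized volume and surface measures on $\Bn$ and
$\Sn=\partial\Bn$. For $\alpha>-1$, let $V_\alpha$ be the probability measure
proportional to $(1-|z|^2)^\alpha dV(z)$. The spaces $A^p_\alpha$ and $H^q$
consist of those $f\in H$ for which, respectively,
\[
\|f\|_{A^p_\alpha}^p=\int_{\Bn}|f|^p\,dV_\alpha
\qquad\text{and}\qquad
\|f\|_{H^q}^q=\sup_{0<t<1}\int_{\Sn}|f(t\xi)|^q\,d\sigma(\xi)
\]
are finite. For $\xi\in\Sn$ and $\delta>0$ put
\[
\Gamma(\xi)=\{z\in\Bn:|1-\langle z,\xi\rangle|<1-|z|^2\},\qquad
B_\delta(\xi)=\{z\in\Bn:|1-\langle z,\xi\rangle|<\delta\}.
\]
The Carleson measures are the positive Borel measures $\mu$ on $\Bn$ with
$\|\mu\|_{CM}=\sup_{\xi,\delta}\delta^{-n}\mu(B_\delta(\xi))<\infty$.

Wu \cite{Wu} described the bounded operators $J_b:A^p_\alpha\to H^q$ for $n=1$
and $q\ge\min\{2,p\}$. The full result is due to Miihkinen, Pau, Per\"al\"a and
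Wang \cite{MPPW}, and the purpose of this paper is to give a simpler proof of it.

\begin{theorem}[\cite{MPPW}]\label{main}
Given $\alpha>-1$, $0<p,q<\infty$ and $b\in H$, define $[b]\in[0,\infty]$ as
follows.
\begin{itemize}
\item[(1)] For $p\le\min\{2,q\}$, and for $2<p<q$,
\[
[b]=\sup_{z\in\Bn}|Rb(z)|(1-|z|^2)^{\frac nq+1-\frac{n+1+\alpha}{p}}.
\]
\item[(2)] For $2<p=q$,
\[
[b]=\|\mu_b\|_{CM}^{\frac{p-2}{2p}},\qquad
d\mu_b(z)=|Rb(z)|^{\frac{2p}{p-2}}(1-|z|^2)^{\frac{p-2\alpha}{p-2}}\,dV(z).
\]
\item[(3)] For $p>\max\{2,q\}$, $[b]$ is the $L^{\frac{pq}{p-q}}(\Sn)$
quasinorm of
\[
\xi\mapsto\left(\int_{\Gamma(\xi)}|Rb(z)|^{\frac{2p}{p-2}}
(1-|z|^2)^{\frac{2-2\alpha}{p-2}+1-n}\,dV(z)\right)^{\frac{p-2}{2p}}.
\]
\item[(4)] For $q<p\le2$, $[b]$ is the $L^{\frac{pq}{p-q}}(\Sn)$ quasinorm of
\[
\xi\mapsto\sup_{z\in\Gamma(\xi)}|Rb(z)|(1-|z|^2)^{\frac{p-1-\alpha}{p}}.
\]
\end{itemize}
Then $J_b:A^p_\alpha\to H^q$ is bounded exactly when $[b]<\infty$, and its norm
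is comparable to $[b]$, with constants depending only on $n,p,q,\alpha$.
\end{theorem}

The hard part is the necessity for $p>q$. In \cite{MPPW}, the operator is
tested on random sums of atoms over a fine lattice. The resulting inequality
for sequences is analyzed through the duality and factorization of sequence
tent spaces. Two sampling lemmas and an approximation of $b$ by its dilations
then lead back to the ball. Items (1) and (2) are treated separately, using a
Dirichlet type embedding, the Carleson--H\"ormander theorem and two embedding
theorems of Luecking. The theorem has since been extended to area operators
\cite{LPW}, doubling weights \cite{DWW}, holomorphic tent spaces \cite{Chen}
and fractional operators \cite{DL,ZG}. Lattices and tent space factorization
remain the method in \cite{Chen,DWW,ZG}, while \cite{DL} quotes the theorem on
area operators.

Our proof stays on the ball. Lemma \ref{test} shows that a bounded $J_b$ can be
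tested on any compactly supported finite positive measure. The four conditions
then follow from four explicit measures: a point mass for (1), a density built
from $|Rb|$ on $B_\delta(\xi)$ for (2), the same density times a boundary
average for (3), and point masses chosen by Vitali's covering argument for (4).
For sufficiency, the pointwise bounds of Lemma \ref{point} settle (1), (3) and
(4), and the covering argument settles (2). Apart from the basic geometry of
the ball we quote four classical facts: the area theorem, the Hardy--Littlewood
maximal theorem, the Kahane--Khinchine inequality and the Forelli--Rudin
estimate. All four are also used in \cite{MPPW}.

Several of the ideas are borrowed. Random signs were brought to embedding
problems of this kind by Luecking \cite{Lue1,Lue2}; we use them as
Marcinkiewicz and Zygmund \cite{MZ} did, to pass to $\ell^2$-valued functions.
Averaging a power of an area function over boundary balls is the device behind
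the factorization theorem of Cohn and Verbitsky \cite{CV} and its discrete form
in \cite{MPPW}. Here such an average serves directly as a test function. Dyadic
counterparts of the multiplier problems met in Section \ref{pbig} were studied
by Verbitsky \cite{Ver}. On the sufficiency side, the argument for $p<q$ is
modelled on Hedberg's \cite{Hed}, that for (2) is the usual treatment of
Carleson measures \cite{Hor,CMS,CV}, and that for $p>q$ is the one in
\cite{MPPW} with the lattice removed. What is new, to the best of our knowledge,
is the testing inequality for measures and the direct derivation of the four
conditions from it.

Section \ref{prelim} states the classical facts, and Section \ref{lemmas}
proves the lemmas. Items (1) and (2) occupy Section \ref{pleq}, items (3) and
(4) occupy Section \ref{pbig}, and Section \ref{remarks} contains two remarks.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$ and on the
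exponents involved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The quasinorm of
$L^t(\Sn)$ is $\|\cdot\|_t$, and $\|J_b\|$ means $\|J_b\|_{A^p_\alpha\to H^q}$.
We abbreviate
\[
\rho(z)=1-|z|^2,\qquad d\tau=\rho^{-n-1}\,dV,
\]
and use the conventions $0\cdot\infty=0$ and $0^0=1$.

\section{Preliminaries}\label{prelim}

\subsection{Approach regions}
The function $d(z,v)=|1-\langle z,v\rangle|^{1/2}$ satisfies the triangle
inequality on $\overline{\mathbb B}_n$, and a $d$-ball of radius $\varepsilon$ in
$\Sn$ has measure comparable to $\min\{1,\varepsilon^{2n}\}$; see
\cite[Section 5.1]{Rud}. For $z\in\Bn$ and $E\subset\Bn$ consider the open sets
\[
I(z)=\{\xi\in\Sn:z\in\Gamma(\xi)\},\qquad I(E)=\bigcup_{z\in E}I(z).
\]
The $d$-diameter of $I(z)$ is at most $2\rho(z)^{1/2}$. The set $I(0)$ is empty,
while for $z\ne0$ the set $I(z)$ contains the $d$-ball in $\Sn$ with center
$z/|z|$ and radius $(1-|z|)^{1/2}$. Hence
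\begin{equation}\label{shadow}
\sigma(I(z))\asymp\rho(z)^n,\qquad z\ne0,
\end{equation}
and Tonelli's theorem gives, for Borel functions $\varphi\ge0$,
\begin{equation}\label{fub}
\int_{\Sn}\int_{\Gamma(\xi)}\varphi\,d\tau\,d\sigma(\xi)
\asymp\int_{\Bn}\varphi\,\rho^n\,d\tau .
\end{equation}

Let $D(a)$ be the ball of radius $1$ about $a$ in the Bergman metric. By
\cite[Lemmas 2.20 and 2.24]{Zhu}, we have $d(z,a)^2\asymp\rho(z)\asymp\rho(a)$
for $z\in D(a)$, and
\begin{equation}\label{mean}
|g(a)|^t\rho(a)^\beta\lesssim\int_{D(a)}|g|^t\rho^\beta\,d\tau,
\qquad g\in H,\quad t>0,\quad\beta\in\mathbb R.
\end{equation}
By the triangle inequality we can therefore fix $\gamma\ge1$ so that the wider
regions $\wG(\xi)=\{z\in\Bn:d(z,\xi)^2<\gamma\rho(z)\}$ satisfy
\begin{equation}\label{wide}
D(a)\subset\wG(\xi)\quad\text{whenever }a\in\Gamma(\xi).
\end{equation}
Formula \eqref{fub} holds for $\wG$ as well, for the same reason.

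\subsection{Area and maximal functions}
We need Calder\'on's area theorem for the ball, which holds for every aperture;
see \cite{AB} or \cite{Pau}.

\begin{otherth}\label{area}
For $0<q<\infty$ and all $g\in H$ vanishing at the origin,
\[
\|g\|_{H^q}^q\asymp\int_{\Sn}
\left(\int_{\Gamma(\xi)}|Rg|^2\rho^2\,d\tau\right)^{q/2}d\sigma(\xi),
\]
and the same is true with $\wG$ in place of $\Gamma$.
\end{otherth}

For measurable $h:\Sn\to[0,\infty]$ and $z\neq0$, put
\[
\av h(z)=\frac1{\sigma(I(z))}\int_{I(z)}h\,d\sigma,\qquad
Mh(\xi)=\sup_{z\in\Gamma(\xi)}\av h(z).
\]
If $z\in\Gamma(\xi)$, then $I(z)$ lies in a $d$-ball of comparable measure
centered at $\xi$. So $M$ is dominated by the Hardy--Littlewood maximal
operator, and \cite[Theorem 4.9]{Zhu} gives the following.

\begin{otherth}\label{HL}
If $1<t<\infty$, then $\|Mh\|_t\lesssim\|h\|_t$.
\end{otherth}

\subsection{Random signs and kernel integrals}
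Let $\epsilon_j$ be independent random signs, each equal to $\pm1$ with
probability $1/2$. We use Kahane's inequality \cite[Theorem 11.1]{DJT} only in
Hilbert spaces, where it takes the following form.

\begin{otherth}\label{KK}
If $0<t<\infty$ and $x_1,\dots,x_m$ lie in a Hilbert space, then
$\mathbb E\|\sum_j\epsilon_jx_j\|^t\asymp(\sum_j\|x_j\|^2)^{t/2}$, with constants
depending only on $t$.
\end{otherth}

The last fact is the Forelli--Rudin estimate \cite[Theorem 1.12]{Zhu}.

\begin{otherl}\label{FR}
If $\beta>-1$ and $c>0$, then
\[
\int_{\Bn}\frac{\rho(v)^\beta\,dV(v)}{|1-\langle z,v\rangle|^{n+1+\beta+c}}
\lesssim\rho(z)^{-c},\qquad z\in\Bn.
\]
\end{otherl}

\section{Lemmas on testing and covering}\label{lemmas}

Fix $p,q,\alpha$ and $b$, and set
\[
\kappa=\frac{1+\alpha}{p}>0,\qquad w=|Rb|\,\rho^{1-\kappa}.
\]
The function $w$ is continuous and $w(0)=0$. When $p>2$ and when $p>q$,
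respectively, define $r$ and $s$ by
\[
\frac1r=\frac12-\frac1p,\qquad\frac1s=\frac1q-\frac1p .
\]
Note that $(r-2)p/2=r$. Finally, let
\[
U_b(\xi)=\left(\int_{\Gamma(\xi)}w^r\,d\tau\right)^{1/r}\quad\text{if }p>2,
\qquad U_b(\xi)=\sup_{\Gamma(\xi)}w\quad\text{if }p\le2 .
\]
For $p>2$ we have $r(1-\kappa)=2+\frac{2-2\alpha}{p-2}$, so that
$d\mu_b=w^r\rho^n\,d\tau$. Thus $[b]$ equals $\sup w\rho^{n/q-n/p}$ in item (1),
$\|\mu_b\|_{CM}^{1/r}$ in item (2), and $\|U_b\|_s$ in items (3) and (4).

For $f\in H$ put
\[
Sf(\xi)=\left(\int_{\Gamma(\xi)}|fRb|^2\rho^2\,d\tau\right)^{1/2},
\]
and define $\wS f$ in the same way with $\wG$. Theorem \ref{area} says that
\begin{equation}\label{JS}
\|J_bf\|_{H^q}\asymp\|Sf\|_q\asymp\|\wS f\|_q .
\end{equation}

Fix an integer $N>\kappa+n/\min\{2,p\}$, and let
\[
k_a(z)=\frac{\rho(a)^{N-\kappa}}{(1-\langle z,a\rangle)^N},\qquad a,z\in\Bn.
\]
By a \emph{test measure} we mean a finite positive Borel measure $\nu$ with
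compact support in $\Bn$. With it we associate a Berezin type transform and a
function on the sphere:
\[
\cB\nu(z)=\int_{\Bn}|k_a(z)|^2\,d\nu(a),\qquad
G_\nu(\xi)=\int_{\Gamma(\xi)}w^2\,d\nu .
\]
Every necessity proof below is an application of the next lemma.

\begin{lemma}\label{test}
If $J_b:A^p_\alpha\to H^q$ is bounded, then every test measure $\nu$ satisfies
\[
\|G_\nu\|_{q/2}\lesssim\|J_b\|^2
\left(\int_{\Bn}(\cB\nu)^{p/2}\,dV_\alpha\right)^{2/p}.
\]
\end{lemma}

\begin{proof}
Take finitely many $f_j\in A^p_\alpha$ and let $f=\sum_j\epsilon_jf_j$. For almost
every $\xi$, the functions $f_jRb$ belong to the Hilbert space
$L^2(\wG(\xi),\rho^2d\tau)$. Theorem \ref{KK} in that space and \eqref{JS} give
\[
\Big\|\Big(\sum_j(\wS f_j)^2\Big)^{1/2}\Big\|_q
\asymp\big(\mathbb E\|\wS f\|_q^q\big)^{1/q}
\lesssim\|J_b\|\big(\mathbb E\|f\|_{A^p_\alpha}^q\big)^{1/q}.
\]
Let $t=\max\{p,q\}$. By the inequalities of H\"older and Minkowski, the last
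factor is at most $\|(\mathbb E|f|^t)^{1/t}\|_{L^p(V_\alpha)}$. The scalar case of
Theorem \ref{KK} now yields
\begin{equation}\label{vector}
\Big\|\sum_j(\wS f_j)^2\Big\|_{q/2}\lesssim\|J_b\|^2\,
\Big\|\sum_j|f_j|^2\Big\|_{L^{p/2}(V_\alpha)} .
\end{equation}
By monotone convergence this also holds for countable families.

Let $\{e_j\}$ be an orthonormal basis of the separable space $L^2(\nu)$, and take
\[
f_j(z)=\int_{\Bn}k_a(z)\,\overline{e_j(a)}\,d\nu(a).
\]
These functions are bounded and holomorphic, since $\nu$ is a test measure.
Parseval's identity reads $\sum_j|f_j(z)|^2=\cB\nu(z)$. Multiplying it by
$|Rb|^2\rho^2$ and integrating over $\wG(\xi)$, we get
\begin{equation}\label{pars}
\sum_j\wS f_j(\xi)^2=\int_{\Bn}\wS k_a(\xi)^2\,d\nu(a).
\end{equation}
If $a\in\Gamma(\xi)$, then \eqref{wide} and \eqref{mean} show that
\[
\wS k_a(\xi)^2\ge\int_{D(a)}|k_aRb|^2\rho^2\,d\tau
\gtrsim|k_a(a)Rb(a)|^2\rho(a)^2=w(a)^2 .
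\]
Hence $\sum_j(\wS f_j)^2\gtrsim G_\nu$, and \eqref{vector} gives the result.
\end{proof}

We estimate the right-hand side for two kinds of measures.

\begin{lemma}\label{ber}
Let $\nu$ be a test measure.
\begin{itemize}
\item[(a)] If $p\le2$ and $\nu=\sum_jc_j\delta_{a_j}$ is a countable sum of point
masses with $c_j\ge0$, then
\[
\int_{\Bn}(\cB\nu)^{p/2}\,dV_\alpha\lesssim\sum_jc_j^{p/2}\rho(a_j)^n .
\]
The points need not be distinct. For a single point mass the estimate holds for
every $p$.
\item[(b)] If $p>2$ and $d\nu=\varphi\,d\tau$, then
\[
\int_{\Bn}(\cB\nu)^{p/2}\,dV_\alpha\lesssim\int_{\Bn}\varphi^{p/2}\rho^n\,d\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\kappa>0$, the choice of $N$ lets us apply Lemma \ref{FR} three times:
\begin{gather}
\int_{\Bn}|k_a|^p\,dV_\alpha\lesssim\rho(a)^n,\label{k1}\\
\int_{\Bn}|k_a(z)|^2\,d\tau(a)\lesssim\rho(z)^{-2\kappa},\qquad
\int_{\Bn}|k_a|^2\rho^{2\kappa-1}\,dV\lesssim\rho(a)^n.\label{k2}
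\end{gather}
In (a) we have $(\cB\nu)^{p/2}\le\sum_jc_j^{p/2}|k_{a_j}|^p$, and \eqref{k1}
applies. In (b), H\"older's inequality and the first estimate in \eqref{k2} give
\[
\cB\nu(z)^{p/2}\lesssim\rho(z)^{-\kappa(p-2)}
\int_{\Bn}|k_a(z)|^2\varphi(a)^{p/2}\,d\tau(a).
\]
Integrate against $dV_\alpha(z)$. As $\alpha-\kappa(p-2)=2\kappa-1$, the second
estimate in \eqref{k2} finishes the proof.
\end{proof}

For sufficiency we use the following bounds.

\begin{lemma}\label{point}
Let $\|f\|_{A^p_\alpha}=1$. Put $u=|f|\rho^\kappa$ and
$F(\xi)=\big(\int_{\wG(\xi)}u^p\,d\tau\big)^{1/p}$. Then
\begin{gather}
Sf(\xi)^2=\int_{\Gamma(\xi)}u^2w^2\,d\tau,\qquad
\|F\|_p^p\asymp\int_{\Bn}u^p\rho^n\,d\tau\asymp1,\label{u1}\\
u(z)\lesssim\min\{F(\xi),\rho(z)^{-n/p}\}\quad\text{for }z\in\Gamma(\xi),
\label{u2}\\
Sf\lesssim U_bF.\label{u3}
\end{gather}
\end{lemma}

\begin{proof}
The definitions and \eqref{fub} give \eqref{u1}. For \eqref{u2}, apply
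\eqref{mean} to $u^p$ and use \eqref{wide}; then apply it to $u^p\rho^n$ and use
\eqref{u1}. If $p>2$, then \eqref{u3} is H\"older's inequality on $\Gamma(\xi)$.
If $p\le2$, it follows by integrating the bound
$u^2w^2\lesssim U_b(\xi)^2F(\xi)^{2-p}u^p$ over $\Gamma(\xi)$.
\end{proof}

The last lemma is Vitali's covering argument, adapted to the sets $I(z)$.

\begin{lemma}\label{cover}
Every Borel set $E\subset\Bn\setminus\{0\}$ has a countable subset $Z$ such that
the sets $I(a)$, $a\in Z$, are pairwise disjoint and
$\sigma(I(E))\lesssim\sigma(I(Z))$. Also,
$\mu(E)\lesssim\|\mu\|_{CM}\,\sigma(I(E))$ for every Carleson measure $\mu$.
\end{lemma}

\begin{proof}
For $k=0,1,2,\dots$ in turn, choose a maximal family of points $a\in E$ with
$4^{-k-1}<\rho(a)\le4^{-k}$ whose sets $I(a)$ are disjoint from each other and
from those chosen earlier. Each family is finite by \eqref{shadow}. Let $Z$ be
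their union. For $z\in E$, maximality provides $a\in Z$ with
$I(z)\cap I(a)\ne\emptyset$ and $\rho(z)<4\rho(a)$. Since $a/|a|\in I(a)$,
\[
d(v,a/|a|)\le2\rho(z)^{1/2}+2\rho(a)^{1/2}<6\rho(a)^{1/2},
\qquad v\in I(z)\cup\{z\}.
\]
So the $d$-balls of radius $6\rho(a)^{1/2}$ about the points $a/|a|$ cover $I(E)$,
and the sets $B_{36\rho(a)}(a/|a|)$ cover $E$. Both claims follow, because
$\sum_{a\in Z}\rho(a)^n\asymp\sigma(I(Z))\le\sigma(I(E))$.
\end{proof}

\section{The case $p\le q$}\label{pleq}

We begin with item (1) of Theorem \ref{main}. Here and below,
$\|J_b\|=\infty$ means that $J_b$ is not bounded.

\begin{theorem}\label{one}
If $p<q$ or $p=q\le2$, then $\|J_b\|\asymp\sup_{\Bn}w\rho^{n/q-n/p}$.
\end{theorem}

\begin{proof}
Suppose that $J_b$ is bounded. For $a\ne0$, Lemmas \ref{test} and \ref{ber}(a)
with $\nu=\delta_a$ give
$w(a)^2\sigma(I(a))^{2/q}\lesssim\|J_b\|^2\rho(a)^{2n/p}$. By \eqref{shadow},
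$[b]\lesssim\|J_b\|$.

Conversely, let $[b]<\infty$, and let $f,u,F$ be as in Lemma \ref{point}. By
\eqref{JS}, we must show that $\|Sf\|_q\lesssim[b]$. If $p=q\le2$, then
$U_b\le[b]$ and this follows from \eqref{u3} and \eqref{u1}.

Let $p<q$. For a Borel function $\psi\ge0$, the integral of $\psi(\rho)$ over
$\Gamma(\xi)$ is independent of $\xi$, by unitary invariance. So \eqref{fub} and
polar coordinates give
\[
\int_{\Gamma(\xi)}\psi(\rho)\,d\tau\asymp\int_{\Bn}\psi(\rho)\,\frac{dV}{\rho}
\lesssim\int_0^1\psi(x)\,\frac{dx}{x}.
\]
Combining this with $w\le[b]\rho^{n/p-n/q}$ and \eqref{u2}, we obtain
\[
Sf(\xi)^2\lesssim[b]^2\int_0^\infty x^{2n/p-2n/q}
\min\{F(\xi),x^{-n/p}\}^2\,\frac{dx}{x}\asymp[b]^2F(\xi)^{2p/q},
\]
where the integral is computed by splitting it at $x=F(\xi)^{-p/n}$. Hence
$\|Sf\|_q^q\lesssim[b]^q\|F\|_p^p\lesssim[b]^q$.
\end{proof}

The next theorem is item (2).

\begin{theorem}\label{two}
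If $2<p=q$, then $\|J_b\|\asymp\|\mu_b\|_{CM}^{1/r}$.
\end{theorem}

\begin{proof}
The exponents $p/2$ and $r/2$ are conjugate. Suppose that $J_b$ is bounded. Let
$K\subset B_\delta(\zeta)$ be compact, and take $d\nu=\mathbf 1_Kw^{r-2}\,d\tau$.
On $K$ we have $\rho(z)\le2(1-|z|)<2\delta$. Thus $G_\nu$ vanishes outside the
$d$-ball of radius $3\delta^{1/2}$ about $\zeta$. By \eqref{fub}, H\"older's
inequality, and Lemmas \ref{test} and \ref{ber}(b),
\[
\mu_b(K)\asymp\|G_\nu\|_1\lesssim\delta^{2n/r}\|G_\nu\|_{p/2}
\lesssim\delta^{2n/r}\|J_b\|^2\mu_b(K)^{2/p}.
\]
As $\mu_b(K)$ is finite, $\mu_b(K)\lesssim\|J_b\|^r\delta^n$. Exhausting
$B_\delta(\zeta)$ by compact sets gives $\|\mu_b\|_{CM}\lesssim\|J_b\|^r$.

Conversely, let $\mu_b$ be a Carleson measure, and let $h\ge0$ satisfy
$\|h\|_{r/2}=1$. For $\lambda>0$, the set $E=\{z\ne0:\av h(z)>\lambda\}$ has
$I(E)=\{Mh>\lambda\}$. Lemma \ref{cover}, integration in $\lambda$ and Theorem
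\ref{HL} give
\[
\int_{\Bn}\av h^{r/2}\,d\mu_b\lesssim\|\mu_b\|_{CM}\|Mh\|_{r/2}^{r/2}
\lesssim\|\mu_b\|_{CM}.
\]
With $f$ and $u$ as in Lemma \ref{point}, Tonelli's theorem and H\"older's
inequality now show that
\begin{align*}
\int_{\Sn}(Sf)^2h\,d\sigma&\asymp\int_{\Bn}u^2w^2\av h\,\rho^n\,d\tau\\
&\le\left(\int_{\Bn}u^p\rho^n\,d\tau\right)^{2/p}
\left(\int_{\Bn}\av h^{r/2}\,d\mu_b\right)^{2/r}\lesssim\|\mu_b\|_{CM}^{2/r}.
\end{align*}
The supremum of the left-hand side over $h$ is $\|Sf\|_p^2$, so \eqref{JS} gives
$\|J_b\|\lesssim\|\mu_b\|_{CM}^{1/r}$.
\end{proof}

\section{The case $p>q$}\label{pbig}

Sufficiency is the same for items (3) and (4). If $\|f\|_{A^p_\alpha}=1$, then
\eqref{JS}, Lemma \ref{point} and H\"older's inequality give
\begin{equation}\label{suff}
\|J_bf\|_{H^q}\lesssim\|U_bF\|_q\le\|U_b\|_s\|F\|_p\lesssim\|U_b\|_s .
\end{equation}
For necessity we assume that $J_b$ is bounded and fix a compact set
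$K\subset\Bn\setminus\{0\}$. Define $U_K$ like $U_b$, with $\mathbf 1_Kw$ in place
of $w$. This function is bounded, and it increases to $U_b$ as $K$ runs through
an exhaustion of $\Bn\setminus\{0\}$. By monotone convergence it is enough to
prove
\begin{equation}\label{goal}
\|U_K\|_s\lesssim\|J_b\|
\end{equation}
with a constant independent of $K$. We first treat item (3).

\begin{theorem}\label{three}
If $p>\max\{2,q\}$, then $\|J_b\|\asymp\|U_b\|_s$.
\end{theorem}

\begin{proof}
Put $\theta=2/p\in(0,1)$ and $t=s/r$, so that
\begin{equation}\label{exps}
\frac2r=1-\theta,\qquad\frac2q=\theta+\frac{1-\theta}{t}.
\end{equation}
Let
\[
dm=\mathbf 1_Kw^r\,d\tau,\qquad W(\xi)=m(\Gamma(\xi))=U_K(\xi)^r,\qquad
X=\|W\|_t<\infty .
\]
Then \eqref{goal} is the inequality $X^{1-\theta}\lesssim\|J_b\|^2$, and we may
assume that $X>0$.

Define $g=\av{W^{t-1}}$, where a negative power of $0$ is $\infty$. Two
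applications of Tonelli's theorem give
\begin{equation}\label{mass}
\int_{\Sn}\int_{\Gamma(\xi)}g\,dm\,d\sigma(\xi)
=\int_K\int_{I(z)}W^{t-1}\,d\sigma\,dm(z)=\int_{\Sn}W^t\,d\sigma=X^t .
\end{equation}
In particular $g$ is finite $m$-almost everywhere. Take
\[
d\nu=\varphi\,d\tau,\qquad\varphi=\mathbf 1_K\,g^\theta w^{r-2}.
\]
Since $\varphi^{p/2}\,d\tau=g\,dm$, formulas \eqref{fub} and \eqref{mass} show that
$\int\varphi^{p/2}\rho^n\,d\tau\asymp X^t$. As $p>2$ and $K$ is compact, $\nu$ is a
test measure. Lemmas \ref{test} and \ref{ber}(b) give
\begin{equation}\label{upper}
\|G_\nu\|_{q/2}\lesssim\|J_b\|^2X^{t\theta},\qquad\text{where}\quad
G_\nu(\xi)=\int_{\Gamma(\xi)}g^\theta\,dm .
\end{equation}

To bound $G_\nu$ from below, fix $\varepsilon$ with
$\max\{0,t-1\}<\varepsilon<t$ and set $\Phi=(M(W^\varepsilon))^{1/\varepsilon}$.
Theorem \ref{HL} gives $\|\Phi\|_t\lesssim X$. Power means increase with the
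exponent, negative exponents included. So if $t\ne1$, then
\begin{equation}\label{means}
g(z)^{1/(t-1)}\le\av{W^\varepsilon}(z)^{1/\varepsilon}\le\Phi(\xi),
\qquad z\in\Gamma(\xi).
\end{equation}

Suppose that $t\le1$. Then $1\le g\,\Phi(\xi)^{1-t}$ holds $m$-almost everywhere on
$\Gamma(\xi)$, by \eqref{means} if $t<1$ and trivially if $t=1$. Raising this to the
power $\theta$ and integrating against $m$, we get
$W\le G_\nu\Phi^{\theta(1-t)}$. By \eqref{exps},
$\frac1t=\frac2q+\frac{\theta(1-t)}{t}$. H\"older's inequality and \eqref{upper}
therefore yield
\[
X\le\|G_\nu\|_{q/2}\|\Phi\|_t^{\theta(1-t)}\lesssim\|J_b\|^2X^\theta .
\]

Suppose that $t>1$. Then $g\le g^\theta\,\Phi(\xi)^{(1-\theta)(t-1)}$ on
$\Gamma(\xi)$ by \eqref{means}, and $1=\frac2q+\frac{(1-\theta)(t-1)}{t}$ by
\eqref{exps}. Now \eqref{mass}, H\"older's inequality and \eqref{upper} yield
\[
X^t\le\int_{\Sn}G_\nu\Phi^{(1-\theta)(t-1)}\,d\sigma
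\le\|G_\nu\|_{q/2}\|\Phi\|_t^{(1-\theta)(t-1)}\lesssim\|J_b\|^2X^{t-1+\theta}.
\]
In both cases $X^{1-\theta}\lesssim\|J_b\|^2$, as required.
\end{proof}

It remains to prove item (4).

\begin{theorem}\label{four}
If $q<p\le2$, then $\|J_b\|\asymp\|U_b\|_s$.
\end{theorem}

\begin{proof}
For $j\in\mathbb Z$ let $E_j=\{z\in K:w(z)>2^j\}$, so that $I(E_j)=\{U_K>2^j\}$.
Choose $Z_j\subset E_j$ by Lemma \ref{cover}. These sets are empty for large $j$.
By \eqref{shadow}, their cardinalities have a bound depending only on $n$ and
$K$. Hence
\[
\|U_K\|_s^s\asymp\sum_j2^{js}\sigma(I(E_j))
\lesssim Y:=\sum_j2^{js}\sigma(I(Z_j))<\infty,
\]
and
\[
\nu=\sum_j2^{2js/p}\sum_{a\in Z_j}\delta_a
\]
is a test measure. Since $\sum_{a\in Z_j}\rho(a)^n\asymp\sigma(I(Z_j))$, Lemmas
\ref{test} and \ref{ber}(a) give $\|G_\nu\|_{q/2}\lesssim\|J_b\|^2Y^{2/p}$.

If $\xi\in I(Z_j)$, then $\Gamma(\xi)$ contains a point of $Z_j$, and so
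$G_\nu(\xi)\ge2^{2j}2^{2js/p}=2^{2js/q}$. Summing a geometric series, we find that
$\sum_j2^{js}\mathbf 1_{I(Z_j)}\lesssim G_\nu^{q/2}$ on $\Sn$. Integration gives
\[
Y\lesssim\|G_\nu\|_{q/2}^{q/2}\lesssim\|J_b\|^qY^{q/p}.
\]
As $1-q/p=q/s$, we conclude that $Y\lesssim\|J_b\|^s$, which proves \eqref{goal}.
\end{proof}

Theorems \ref{one}--\ref{four} cover all pairs $(p,q)$, so Theorem \ref{main} is
proved.

\section{Concluding remarks}\label{remarks}

\subsection{Why no sampling is needed}
Testing on a fixed lattice controls $Rb$ at the lattice points, and a sampling
argument is then needed to recover $[b]$. In Lemma \ref{test} the measure is
arbitrary, so it can be adapted to $w$ itself. After that lemma, the necessity
proofs use only that $w$ is continuous and vanishes at the origin. We may
therefore cut $w$ off on a compact set, which makes every quantity we divide by
finite and replaces the approximation of $b$ by its dilations.

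\subsection{Other operators}
Let $T:A^p_\alpha\to H^q$ be any bounded linear operator, and put
\[
w_T(a)=\rho(a)\,|R(Tk_a)(a)|,
\]
so that $w_{J_b}=w$. The four necessary conditions hold for $T$, with $w_T$ in
place of $w$. To see this, replace $fRb$ by $R(Tf)$ in the definition of $\wS f$.
Theorem \ref{area}, applied to $Tf-Tf(0)$, gives
$\|\wS f\|_q\lesssim\|T\|\,\|f\|_{A^p_\alpha}$, and hence \eqref{vector}. The map
$a\mapsto k_a$ is continuous into the space $H^\infty$ of bounded holomorphic
functions, and $f\mapsto R(Tf)(z)$ is a bounded functional on that space.
Therefore
\[
R(Tf_j)(z)=\int_{\Bn}R(Tk_a)(z)\,\overline{e_j(a)}\,d\nu(a),
\]
and Parseval's identity gives \eqref{pars} again. Thus Lemma \ref{test} holds for
$T$ and $w_T$. Since $w_T$ is continuous and $w_T(0)=0$, the necessity proofs
apply without change.

\end{document}
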